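\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\ee{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\re{\operatorname{Re}}
\def\norm#1{\left\Vert#1\right\Vert}

\title{The numerical radius and the numerical index of real $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p<\infty$ and $M_p=\max_{0\le t\le1}|t^{p-1}-t|/(1+t^p)$. We prove that the numerical radius of an operator on a real $L_p$-space is at least $M_p$ times that of its complexification, and that this constant is optimal for every $p$. We deduce that, for $p\ne2$, the reciprocal of the numerical index of real $L_p$ lies between $1/M_p$ and $1/M_p+3\pi/4$. We also construct a uniformly convex and uniformly smooth space in which the Bishop-Phelps-Bollob\'as theorem for numerical radius fails in the operator norm.
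\end{abstract}

\maketitle

\section{Introduction}

The numerical radius of an operator on a complex Banach space is at least $1/e$ times its norm~\cite{BK,Gli}. Nothing of this kind is true for real spaces in general: a rotation of the Euclidean plane by a right angle has numerical radius zero. This paper is concerned with how much the numerical radius controls on real $L_p$-spaces.

For a Banach space $X$, let $\Pi(X)$ consist of the pairs $(x,x^*)$ of unit vectors in $X$ and $X^*$ with $x^*(x)=1$. The \emph{numerical radius} of a bounded operator $T\in\mathfrak{L}(X)$ and the \emph{numerical index} of $X$ are
\[
\nu(T)=\sup\{|x^*(Tx)|\colon (x,x^*)\in\Pi(X)\},\qquad n(X)=\inf\{\nu(T)\colon\norm{T}=1\}.
\]
Our starting point is the following notion of A.~J.~Guirao and O.~Kozhushkina~\cite{GK}, modelled on a theorem of B.~Bollob\'as~\cite{Bol}.

\begin{defi}\label{def:BPB}
The space $X$ has the \emph{Bishop-Phelps-Bollob\'as property for numerical radius}, or BPBp-$\nu$, if to each $\ee>0$ there corresponds $\delta>0$ with the following property. Whenever $\nu(T)=1$, $(x,x^*)\in\Pi(X)$ and $|x^*(Tx)|\ge1-\delta$, one can find $S\in\mathfrak{L}(X)$ and $(y,y^*)\in\Pi(X)$ with
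\[
\nu(S)=|y^*(Sy)|=1,\quad\norm{x-y}\le\ee,\quad\norm{x^*-y^*}\le\ee,\quad\nu(S-T)\le\ee.
\]
We speak of the \emph{BPBp-$\nu$ in norm} if the last condition can be replaced by $\norm{S-T}\le\ee$.
\end{defi}

The property was established in~\cite{GK} for $\ell_1$ and $c_0$, where $n(X)=1$ and the two versions agree. S.~K.~Kim, H.~J.~Lee and M.~Mart\'in~\cite{KLM} adopted the version in norm and proved it for uniformly convex and uniformly smooth spaces with $n(X)>0$. Their estimate loses a factor $1+1/n(X)$, and they left open whether the hypothesis on the index is needed. Thus, on passing from $\ell_1$ to $\ell_p$, one meets the numerical index of $L_p$.

The problem of computing $n(L_p)$ goes back to the 1970 paper of J.~Duncan, C.~McGregor, J.~Pryce and A.~White~\cite{DMPW}, and it heads the list of problems in the survey~\cite{KMP}. All infinite-dimensional spaces $L_p(\mu)$ have the same index, which is the limit of the non-increasing sequence $n(\ell_p^m)$; see~\cite{EK,MMPR}. In the real case, the rotation $(a,b)\mapsto(-b,a)$ of $\ell_p^2$ has numerical radius
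\[
M_p=\max_{0\le t\le1}\frac{|t^{p-1}-t|}{1+t^p},
\]
so $n(L_p(\mu))\le M_p$ as soon as the dimension is at least two. After partial results, see~\cite{MQ} and its references, R.~Chiclana~\cite{Chi} recently proved that $n(\ell_p^2)=M_p$. For progress in the complex case see~\cite{Per}.

In arbitrary dimension, M.~Mart\'in, J.~Mer\'i and M.~Popov proved that the real index is positive for $p\ne2$~\cite{MMP1}. The best lower bound that we know in the literature is their estimate~\cite{MMP2}
\begin{equation}\label{eq:old}
n(L_p(\mu))\ge\frac{M_p}{6\,p^{1/p}q^{1/q}},\qquad\frac1p+\frac1q=1.
\end{equation}
They conjectured that $M_p\norm{T}\le\nu(T)$ for every $T$~\cite[Problem~5.1]{MMP2}.

We show that this inequality holds, with exactly the constant $M_p$, when the norm is replaced by the numerical radius of the complexification $T_\C$:
\begin{equation}\label{eq:main1}
M_p\,\nu(T_\C)\le\nu(T).
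\end{equation}
This is Theorem~\ref{theo:main}. In particular, $M_p$ is the best constant relating the numerical radius to the spectral radius on real $L_p$. For the norm itself we obtain, in Theorem~\ref{theo:index},
\begin{equation}\label{eq:main2}
\frac1{M_p}\le\frac1{n(L_p(\mu))}\le\frac1{M_p}+\frac{3\pi}{4}\qquad(p\ne2).
\end{equation}
So the best constant $C$ in $\norm{T}\le C\nu(T)$, which blows up at $p=2$, is determined up to a bounded additive error. As $p\to2$, where~\eqref{eq:old} leaves a factor $12$ undecided, it follows that
\[
n(L_p(\mu))=\frac{\Lambda}{2}\,|p-2|+O\big((p-2)^2\big),\qquad\Lambda=\max_{s\ge0}\frac{s}{\cosh s}=0.66274\ldots
\]
We do not obtain the exact value of $n(L_p)$ for an individual $p\neq2$.

Finally, Theorem~\ref{theo:example} answers the question of Kim, Lee and Mart\'in. The hypothesis $n(X)>0$ cannot be omitted, and the two properties in Definition~\ref{def:BPB} are different.

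Complexification was already used in~\cite{MMP1}, and the proofs in~\cite{MMP2} write a given vector as an average of test vectors. Here the averaging is done optimally, coordinate by coordinate, and the resulting concave envelope turns out to have a symmetry which produces the constant $M_p$. We combine it with three classical devices: Gaussian averaging as in~\cite{MZ}, transference in the spirit of~\cite{CW}, and generalized trigonometric functions~\cite{Lin}.

\subsection*{Notation and terminology}
Throughout, $1<p<\infty$ and $q$ is the conjugate exponent. We use the bilinear pairing $\la x,y\ra=\int xy\,d\mu$ for real and for complex functions. For a scalar $z$ we put $Jz=J_pz=|z|^{p-2}\overline{z}$, with $J0=0$, and we apply $J$ pointwise to functions. The map $J_q$ is the inverse of $J_p$, and on real or complex $L_p(\mu)$,
\[
\nu(T)=\sup\{|\la Tx,Jx\ra|\colon\norm{x}_p=1\}.
\]
Unless otherwise stated, spaces and operators are real. The operator $T_\C(x+iy)=Tx+iTy$ acts on the complex space $L_p(\mu;\C)$. The numerical radius of a real $m\times m$ matrix is always computed in the real space $\ell_p^m$. The symbol $\E$ denotes expectation.

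\section{Two ways of averaging test vectors}\label{sec:tools}

We first reduce our inequalities to matrices.

\begin{lem}\label{lem:reduction}
Let $T\in\mathfrak{L}(L_p(\mu))$. There is a family of real square matrices $A$ such that $\norm{T}$, $\nu(T)$ and $\nu(T_\C)$ are the suprema of $\norm{A}$, $\nu(A)$ and $\nu(A_\C)$, respectively. These three quantities are unchanged if $A$ is transposed and $p$ is replaced by $q$. Moreover, $M_p=M_q$.
\end{lem}

\begin{proof}
Given normalized indicator functions $e_1,\dots,e_m$ of disjoint sets of finite positive measure, put $A_{jl}=\la Te_l,Je_j\ra$. For $a,b\in\C^m$ we have
\[
\la A_\C a,Jb\ra=\Big\la T_\C\sum_l a_le_l,\;J\sum_j b_je_j\Big\ra.
\]
The first assertion follows from the density of simple functions and the continuity of $J\colon L_p\to L_q$. The second follows by duality, since $\la A_\C z,J_pz\ra=\la A_\C^tz',J_qz'\ra$ for $z'=J_pz$. Applied to the rotation, it gives the third.
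\end{proof}

In the rest of this section $1<p<2$ and $M=M_p>0$. We fix $t\in(0,1)$ with $t^{p-1}-t=M(1+t^p)$.

\subsection{Averaging over independent coordinates}

For real $s$ and $b$ set
\[
f(s,b)=b\,Js-M|s|^p,\qquad g(s,b)=s\,Jb+M|b|^p.
\]
The definition of $M$ says that $|b\,Js-s\,Jb|\le M(|s|^p+|b|^p)$. Together with the choice of $t$, this gives
\begin{equation}\label{eq:touch}
f(s,b)\le g(s,b),\quad\text{with equality for $s=tb$ and for $s=-b/t$.}
\end{equation}
Let $G$ be the concave envelope of $f$ in its first variable:
\[
G(x,b)=\sup\{\E f(\zeta,b)\colon\E\zeta=x\},
\]
where $\zeta$ ranges over real random variables with finitely many values. Since $g$ is affine in its first variable, $f\le G\le g$. The function $G$ is concave in $x$, and it is convex in $b$ as a supremum of affine functions. In particular it is a Borel function. Also,
\begin{equation}\label{eq:homog}
G(cx,cb)=|c|^pG(x,b)\qquad(c\in\R).
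\end{equation}

\begin{lem}\label{lem:G}
The function $G$ has the following properties.
\begin{enumerate}
\item[(a)] $G(x,0)=-M|x|^p$ and $G(x,Mx)\le0$ for all $x$.
\item[(b)] $G(x,b)+G(b,-x)\ge0$ for all $x$ and $b$.
\item[(c)] $G(x,b)\ge G(x,-b)$ whenever $xb\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first formula follows from Jensen's inequality. The second follows from $\E\zeta\cdot\E J\zeta\le\E|\zeta|^p$, a consequence of H\"older's inequality.

(b) Suppose first that $(x-tb)(tx+b)\le0$, that is, $x$ lies between $tb$ and $-b/t$. Then $x$ is the mean of a random variable taking only these two values, so $G(x,b)=g(x,b)$ by~\eqref{eq:touch}. On the other hand,
\[
G(b,-x)\ge f(b,-x)=-x\,Jb-M|b|^p=-g(x,b),
\]
and (b) follows. The product $(x-tb)(tx+b)$ changes sign when $(x,b)$ is replaced by $(b,-x)$. Hence, in the remaining case, what we have just proved applies to $(b,-x)$ and gives $G(b,-x)+G(-x,-b)\ge0$. By~\eqref{eq:homog}, this is again (b).

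(c) By~\eqref{eq:homog} it suffices to show that $G(x,b)\ge G(-x,b)$ for $x,b\ge0$. Let $\E\zeta=-x$. Using an independent coin, let $\zeta'$ equal $|\zeta|$ with probability $\tau$ and $\zeta$ otherwise. Since $\E|\zeta|\ge x$, we can choose $\tau\in[0,1]$ so that $\E\zeta'=x$. As $f(|s|,b)\ge f(s,b)$ for all $s$, we get $G(x,b)\ge\E f(\zeta',b)\ge\E f(\zeta,b)$.
\end{proof}

Let $\gamma$ be a standard complex Gaussian variable, and define
\[
\Phi(w)=\E\,G\big(\re\gamma,\re(w\gamma)\big)\quad(w\in\C),\qquad\Omega=\{w\in\C\colon\Phi(w)\le0\}.
\]
The expectation is finite because $f\le G\le g$. The next lemma explains the role of $\Omega$.

\begin{lem}\label{lem:eigen}
Let $K$ be a real $m\times m$ matrix with zero diagonal such that $\la Kx,Jx\ra\le M\norm{x}_p^p$ for all $x\in\R^m$. Then every complex eigenvalue of $K$ belongs to $\Omega$.
\end{lem}

\begin{proof}
Fix $x\in\R^m$, and let $\zeta_1,\dots,\zeta_m$ be independent finitely valued random variables with $\E\zeta_j=x_j$. Since $K_{jj}=0$, the variable $(K\zeta)_j$ is independent of $\zeta_j$ and has mean $(Kx)_j$. Therefore
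\[
0\ge\E\big(\la K\zeta,J\zeta\ra-M\norm{\zeta}_p^p\big)=\sum_j\E f\big(\zeta_j,(Kx)_j\big).
\]
The laws of the $\zeta_j$ can be optimized separately, and so
\begin{equation}\label{eq:sumG}
\sum_jG\big(x_j,(Kx)_j\big)\le0\qquad(x\in\R^m).
\end{equation}
Now let $K_\C z=wz$ with $z\ne0$. Apply~\eqref{eq:sumG} to $x=\re(\gamma z)$, for which $Kx=\re(w\gamma z)$, and take expectations. Since $\gamma z_j$ has the same law as $|z_j|\gamma$, formula~\eqref{eq:homog} gives $\norm{z}_p^p\,\Phi(w)\le0$.
\end{proof}

\begin{lem}\label{lem:Omega}
The set $\Omega$ is convex and contains $M$. Moreover:
\begin{enumerate}
\item[(a)] if $c>0$ and both $w$ and $-cw$ belong to $\Omega$, then $c|w|^2\le1$;
\item[(b)] if $w\in\Omega$ and $\re w\ge0$, then $|w|\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\Phi$ is convex, and Lemma~\ref{lem:G}(a) gives $\Phi(M)\le0$ and $\Phi(0)<0$. This proves the first assertion, and also that
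\begin{equation}\label{eq:strict}
\Phi(sw)<0\qquad(w\in\Omega,\ 0\le s<1).
\end{equation}
Since $\overline\gamma$ has the law of $\gamma$, we have $\Phi(\overline w)=\Phi(w)$. For $w\ne0$, the variable $\gamma'=w\gamma/|w|$ also has this law, and
\[
\big(\re(w\gamma),-\re\gamma\big)=|w|\,\big(\re\gamma',\re(-\gamma'/w)\big).
\]
Taking expectations in Lemma~\ref{lem:G}(b), we obtain
\begin{equation}\label{eq:inversion}
\Phi(w)+|w|^p\,\Phi\big(-w/|w|^2\big)\ge0\qquad(w\ne0).
\end{equation}

(a) If $c|w|^2>1$, then $-w/|w|^2=s(-cw)$ with $0<s<1$. Thus $\Phi(-w/|w|^2)<0$ by~\eqref{eq:strict}. Since $\Phi(w)\le0$, this contradicts~\eqref{eq:inversion}.

(b) By~\eqref{eq:strict}, it is enough to prove that $\Phi(u)\ge0$ when $|u|=1$ and $\re u\ge0$. The pair $(\xi,\xi')=(\re\gamma,\re(u\gamma))$ is centered Gaussian, with equal variances and correlation $\re u\ge0$. If $u\ne1$, it has a density $h$, and $h(x,b)\ge h(x,-b)$ for $xb\ge0$. By Lemma~\ref{lem:G}(c),
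\[
\Phi(u)-\Phi(-u)=\iint_{xb\ge0}\big(G(x,b)-G(x,-b)\big)\big(h(x,b)-h(x,-b)\big)\,dx\,db\ge0.
\]
If $u=1$, then $\xi=\xi'$, and $\Phi(u)\ge\Phi(-u)$ follows directly from Lemma~\ref{lem:G}(c). In both cases~\eqref{eq:inversion} gives $2\Phi(u)\ge\Phi(u)+\Phi(-u)\ge0$.
\end{proof}

\subsection{Averaging over translations}

Lemma~\ref{lem:eigen} concerns eigenvalues and requires a zero diagonal. The following construction turns a point of the complex numerical range into an eigenvalue, and at the same time makes the diagonal constant.

\begin{lem}\label{lem:transfer}
Let $T$ be a real $m\times m$ matrix, let $\omega=e^{2\pi i/k}$, and let $z=(r_j\omega^{n_j})_{j=1}^m$, where $r_j\ge0$, $n_j\in\Z$ and $\sum_jr_j^p=1$. Then there is a real $k\times k$ matrix $C$ with constant diagonal such that $\nu(C)\le\nu(T)$ and $\la T_\C z,Jz\ra$ is an eigenvalue of $C$.
\end{lem}

\begin{proof}
For a function $h$ on $\Z/k\Z$ put
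\[
(Ch)(s)=\sum_{j,l}T_{jl}\,r_j^{p-1}r_l\;h(s+n_l-n_j).
\]
The matrix $C$ is real and commutes with translations, so its diagonal is constant. The function $s\mapsto\omega^s$ is an eigenvector, with eigenvalue
\[
\sum_{j,l}T_{jl}\,r_j^{p-1}r_l\,\omega^{n_l-n_j}=\la T_\C z,Jz\ra.
\]
For real $h$, let $h_s=(r_jh(s+n_j))_{j=1}^m\in\R^m$. Replacing $s$ by $s+n_j$ in the terms with first index $j$, we find
\[
\la Ch,Jh\ra=\sum_s\sum_{j,l}T_{jl}\;r_lh(s+n_l)\;J\big(r_jh(s+n_j)\big)=\sum_s\la Th_s,Jh_s\ra.
\]
Since $\sum_s\norm{h_s}_p^p=\norm{h}_p^p$, it follows that $\nu(C)\le\nu(T)$.
\end{proof}

\section{Real and complex numerical radii in $L_p$}\label{sec:main}

\begin{theo}\label{theo:main}
Let $1<p<\infty$ and let $\mu$ be any measure. Every operator $T$ on the real space $L_p(\mu)$ satisfies
\[
M_p\,\nu(T_\C)\le\nu(T).
\]
The constant is optimal on $L_p[0,1]$, on $\ell_p$, and on $\ell_p^m$ for every $m\ge2$.
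\end{theo}

\begin{proof}
There is nothing to prove in the inequality for $p=2$, since $M_2=0$. By Lemma~\ref{lem:reduction}, we may assume that $T$ is a matrix and $1<p<2$. By homogeneity, it suffices to show that $\nu(T)<M$ implies $\nu(T_\C)\le1$.

The vectors $z$ allowed in Lemma~\ref{lem:transfer}, with $k$ arbitrary, are dense in the complex unit sphere. It is therefore enough to prove the following: if $C$ is a real matrix with constant diagonal $d$ and $\nu(C)<M$, then every eigenvalue $\lambda$ of $C$ satisfies $|\lambda|\le1$.

Testing on a coordinate vector shows that $|d|\le\nu(C)$. Replacing $C$ by $-C$ if necessary, we can write $d=\delta M$ with $0\le\delta<1$. The matrix $K=C-dI$ has zero diagonal, and
\[
-(1+\delta)M\norm{x}_p^p\le\la Kx,Jx\ra\le(1-\delta)M\norm{x}_p^p
\]
for all real $x$. Lemma~\ref{lem:eigen}, applied to $K/(1-\delta)$ and to $-K/(1+\delta)$, gives
\begin{equation}\label{eq:twopoints}
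w:=\frac{\lambda-d}{1-\delta}\in\Omega\qquad\text{and}\qquad-\frac{1-\delta}{1+\delta}\,w\in\Omega.
\end{equation}

Suppose that $\re\lambda\ge0$. Since $\Omega$ is convex and contains $M$, it contains $(1-\delta)w+\delta M=\lambda$. Hence $|\lambda|\le1$ by Lemma~\ref{lem:Omega}(b).

Suppose that $\re\lambda<0$. Then $|\lambda|\le|\lambda-d|$, because $d\ge0$. By~\eqref{eq:twopoints} and Lemma~\ref{lem:Omega}(a), we have $|\lambda-d|^2\le1-\delta^2$. Again $|\lambda|\le1$, and the inequality is proved.

For optimality, let $Z$ be a nonzero $L_p$-space and define $R(a,b)=(-b,a)$ on $Z\oplus_pZ$. The pointwise inequality $|a\,Jb-b\,Ja|\le M_p(|a|^p+|b|^p)$ gives $\nu(R)\le M_p$. On the other hand $\nu(R_\C)\ge1$, because $i$ is an eigenvalue. This covers $L_p[0,1]$, $\ell_p$ and $\ell_p^2$. On $\ell_p^m$ we extend the rotation of the first two coordinates by zero.
\end{proof}

Let $r(T)=\lim_k\norm{T^k}^{1/k}$ be the spectral radius of $T$, which is also that of $T_\C$. On a complex Banach space the spectral radius does not exceed the numerical radius~\cite{BD}. Since $r(R)=1$, we obtain the following.

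\begin{cor}\label{cor:spectral}
Every operator $T$ on a real $L_p$-space satisfies $M_p\,r(T)\le\nu(T)$, and $M_p$ is the best possible constant. In particular, $\nu(T)\ge M_p$ for every linear isometry $T$ of a nonzero real $L_p$-space into itself.
\end{cor}

Since $\norm{T}\le\norm{T_\C}$, Theorem~\ref{theo:main} and the bound $1/e$ for complex spaces also give an estimate that improves~\eqref{eq:old} for all $p\ne2$.

\begin{cor}\label{cor:realcomplex}
$n(L_p(\mu))\ge M_p\;n(L_p(\mu;\C))\ge M_p/e$.
\end{cor}

\section{The numerical index of real $L_p$}\label{sec:index}

Corollary~\ref{cor:realcomplex} loses a constant factor. We now show that, for a real operator, the difference between $\norm{T}$ and $\nu(T_\C)$ is controlled by $\nu(T)$, which may be much smaller than either.

The vector field $(J_qy,-J_px)$ is continuous, nonzero and tangent along the closed $C^1$ curve
\[
\Sigma=\Big\{(x,y)\in\R^2\colon\frac{|x|^p}{p}+\frac{|y|^q}{q}=1\Big\}.
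\]
Hence $\Sigma$ has a periodic $C^1$ parametrization $(X(s),Y(s))$, $s\in\R$, with
\begin{equation}\label{eq:ode}
X'=J_qY,\qquad Y'=-J_pX.
\end{equation}
Let $2P$ be its period. By symmetry, each quadrant is traversed in time $P/2$, and both $X$ and $Y$ change sign under translation by $P$. For a $2P$-periodic function $h$, we write $[h]$ for its mean over a period.

\begin{lem}\label{lem:trig}
We have $[|X|^p]=[|Y|^q]=1$, $\ P\le\pi$, and $[X^2]\,[Y^2]\le1$.
\end{lem}

\begin{proof}
Put $a=1/p$, $b=1/q$ and $U=|X|^p/p$. On each quadrant $U$ moves monotonically between $0$ and $1$, with $|U'|=(pU)^b(q(1-U))^a$. Thus
\[
|ds|=a^bb^a\,U^{a-1}(1-U)^{b-1}\,|dU|,
\]
so $U$ has the beta distribution with parameters $a$ and $b$. Its mean is $a$, which proves the first assertion. Evaluating beta integrals, we also get
\[
P=2\alpha(a)\alpha(b),\qquad[X^2]=\beta(a),\qquad[Y^2]=\beta(b),
\]
where
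\[
\alpha(c)=c^{-c}\,\Gamma(1+c),\qquad\beta(c)=\frac{c^{-2c}\,\Gamma(1+3c)}{3\,\Gamma(1+c)\,\Gamma(1+2c)}.
\]
Since $a+b=1$, $\alpha(1/2)^2=\pi/2$ and $\beta(1/2)=1$, it remains to check that $\log\alpha$ and $\log\beta$ are concave on $(0,1)$.

Let $\sigma(x)=(\log\Gamma)''(x)=\sum_{k\ge0}(x+k)^{-2}$. Comparison with telescoping series gives $1/x<\sigma(x)<1/(x-\frac12)$ for $x\ge1$. Therefore $(\log\alpha)''(c)=-1/c+\sigma(1+c)<0$, and
\begin{align*}
(\log\beta)''(c)&=-\frac2c+9\sigma(1+3c)-\sigma(1+c)-4\sigma(1+2c)\\
&<\frac{9}{3c+\frac12}-\Big(\frac1c+\frac1c+\frac1{c+\frac12}\Big)\le0.
\end{align*}
The last step is the inequality between the harmonic and arithmetic means.
\end{proof}

\begin{theo}\label{theo:index}
Every operator $T$ on a real space $L_p(\mu)$, $1<p<\infty$, satisfies
\begin{equation}\label{eq:norm}
\norm{T}\le\nu(T_\C)+\pi\Big(1-\frac{\min\{p,q\}}4\Big)\,\nu(T).
\end{equation}
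Consequently, if $p\ne2$ and $\dim L_p(\mu)\ge2$, then
\[
\frac1{M_p}\le\frac1{n(L_p(\mu))}\le\frac1{M_p}+\frac{3\pi}4.
\]
\end{theo}

\begin{proof}
By Lemma~\ref{lem:reduction}, we may assume in~\eqref{eq:norm} that $T$ is an $m\times m$ matrix and $p\le2$. Choose $x,y\in\R^m$ with $\norm{x}_p=\norm{y}_q=1$ and $\la Tx,y\ra=\norm{T}$. Define $r_j\ge0$ by $r_j^p=|x_j|^p/p+|y_j|^q/q$, so that $\sum_jr_j^p=1$. If $r_j>0$, then $(x_j/r_j,\,y_j/r_j^{p-1})\in\Sigma$. Hence there are real numbers $\theta_j$ such that the curves
\[
x(s)=\big(r_jX(\theta_j+s)\big)_{j=1}^m,\qquad y(s)=\big(r_j^{p-1}Y(\theta_j+s)\big)_{j=1}^m
\]
satisfy $x(0)=x$ and $y(0)=y$. The function
\[
F(s)=\la Tx(s),y(s)\ra
\]
is $C^1$ and $P$-periodic, and $F(0)=\norm{T}$. We estimate its mean and its oscillation separately.

For the mean, we have
\[
[F]=\sum_{j,l}T_{jl}\,r_j^{p-1}r_l\,\rho(\theta_l-\theta_j),\qquad\text{where }\rho(\theta)=[X(\theta+\cdot)\,Y].
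\]
The Fourier series of $\rho$ is $\sum_{k\in\Z}c_ke^{i\pi k\theta/P}$, with $c_k=\widehat X(k)\widehat Y(-k)$. By the Cauchy-Schwarz inequality, Parseval's identity and Lemma~\ref{lem:trig}, $\sum_k|c_k|\le1$. The vectors $z_k=(r_je^{i\pi k\theta_j/P})_{j=1}^m$ have norm one in complex $\ell_p^m$. Therefore
\begin{equation}\label{eq:mean}
[F]=\sum_{k\in\Z}c_k\,\la T_\C z_k,Jz_k\ra\le\nu(T_\C).
\end{equation}

For the oscillation, put $v(s)=J_qy(s)$. By~\eqref{eq:ode}, $x'=v$ and $y'=-Jx$, while $y=Jv$. Hence
\[
F'=\la Tv,Jv\ra-\la Tx,Jx\ra,
\]
and so $|F'(s)|\le\nu(T)\,h(s)$, where $h(s)=\norm{x(s)}_p^p+\norm{y(s)}_q^q$. The function $h$ is $P$-periodic, and $[h]=2$ by Lemma~\ref{lem:trig}. Moreover $h\ge p$, because $p\le q$ and
\[
\frac1p\norm{x(s)}_p^p+\frac1q\norm{y(s)}_q^q=\sum_jr_j^p=1.
\]
Writing $h=p+(h-p)$, we obtain
\begin{align*}
F(0)-[F]&=\frac1P\int_{-P/2}^{P/2}\big(F(0)-F(s)\big)\,ds\\
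&\le\frac{\nu(T)}P\int_{-P/2}^{P/2}\Big(\frac P2-|s|\Big)h(s)\,ds\\
&\le\nu(T)\Big(\frac{pP}4+\frac{(2-p)P}2\Big)=P\Big(1-\frac p4\Big)\nu(T).
\end{align*}
Together with~\eqref{eq:mean} and $P\le\pi$, this proves~\eqref{eq:norm}.

The upper bound for $1/n(L_p(\mu))$ now follows from Theorem~\ref{theo:main}. The lower bound is the known inequality $n(L_p(\mu))\le M_p$ recalled in the introduction.
\end{proof}

\begin{cor}\label{cor:asymp}
Let $\Lambda=\max_{s\ge0}s/\cosh s$. As $p\to2$,
\[
n(L_p(\mu))=\frac\Lambda2\,|p-2|+O\big((p-2)^2\big),
\]
uniformly over all real spaces $L_p(\mu)$ of dimension at least two.
\end{cor}

\begin{proof}
Theorem~\ref{theo:index} gives $0\le M_p-n(L_p(\mu))\le\frac{3\pi}4M_p^2$. The substitution $t=e^{-s}$ shows that
\[
\frac{M_p}{|p-2|}=\max_{s\ge0}\frac{\sinh\big((p-2)s/2\big)}{(p-2)\cosh(ps/2)}.
\]
The function being maximized extends smoothly to $p=2$, where it equals $s/(2\cosh s)$. Its derivative with respect to $p$ is bounded for $s\ge0$ and $|p-2|\le1/2$. Thus $M_p/|p-2|=\Lambda/2+O(|p-2|)$.
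\end{proof}

\section{The BPB property for numerical radius and remarks}\label{sec:BPB}

Let $X$ be uniformly convex and uniformly smooth, and let $0<\ee<1$. It is proved in~\cite[\S3]{KLM} that there is $\delta>0$ with the following property. If $T$ and $(x,x^*)$ are as in Definition~\ref{def:BPB}, then some operator $S_0$ with $\norm{S_0-T}<\ee$ attains its numerical radius at a pair within distance $\ee$ of $(x,x^*)$. For $S=S_0/\nu(S_0)$ one then has
\[
\nu(S-T)\le2\ee,\qquad\norm{S-T}\le\Big(1+\frac1{n(X)}\Big)\ee.
\]
So $X$ always has the BPBp-$\nu$, and has it in norm if $n(X)>0$. For real $L_p$, Theorem~\ref{theo:index} identifies the last factor as $1/M_p+O(1)$. Real Hilbert spaces have the BPBp-$\nu$ in norm although their index is zero in dimension greater than one~\cite{KLMM}. The next result shows that this does not extend to all uniformly convex and uniformly smooth spaces.

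\begin{theo}\label{theo:example}
There is an equivalent norm on real $\ell_2$ which is uniformly convex and uniformly smooth and fails the BPBp-$\nu$ in norm.
\end{theo}

\begin{proof}
In this proof $|\cdot|$ and $\la\cdot,\cdot\ra$ are Euclidean, and $\R^2$ is identified with $\C$. For $k\ge2$, choose a smooth $\pi$-periodic function $\psi_k\colon\R\to[-1,1]$ of mean zero such that
\begin{gather*}
\psi_k=1-\tfrac1k\ \text{ on }\big[-\tfrac\pi{12},\tfrac\pi{12}\big],\\
\psi_k=1\ \text{ at }\tfrac\pi6,\tfrac{2\pi}3,\tfrac\pi3,\tfrac{5\pi}6,\qquad\psi_k=-1\ \text{ at }\tfrac\pi4,\tfrac{3\pi}4.
\end{gather*}
We call these four directions \emph{positive} and these two \emph{negative}, respectively. Let $\varphi_k$ be a primitive of $\psi_k$, and put
\[
N_k(re^{i\theta})=r\exp\big(\eta_k\varphi_k(\theta)\big).
\]
Choose $\eta_k>0$ so small that the Hessian of $N_k^2/2$, which is homogeneous of degree zero, is within $k^{-4}$ of the identity away from the origin. Then $N_k$ is a norm. Its duality map $D_k=\nabla(N_k^2/2)$ is odd and homogeneous, and $D_k-I$ is $k^{-4}$-Lipschitz.

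Let $X$ be the $\ell_2$-sum of the planes $E_k=(\R^2,N_k)$. The gradient of $\norm{\cdot}^2/2$ is $D=\bigoplus_kD_k$, and $D-I$ is $\frac1{16}$-Lipschitz. Hence $\frac{15}{16}|x|^2\le\norm{x}^2\le\frac{17}{16}|x|^2$, and the squared norm is strongly convex with Lipschitz gradient. So $X$ is uniformly convex and uniformly smooth. Its set $\Pi(X)$ consists of the pairs $(x,Dx)$ with $\norm{x}=1$. We write $Q_S(x)=\la Sx,Dx\ra$.

Fix $k$. Below, $z$ denotes a vector of $E_k$ and $u$ a vector with zero component in $E_k$. Define $T(z+u)=iz/\eta_k$. Differentiating $N_k^2/2$ with respect to $\theta$ gives
\[
Q_T(z+u)=\psi_k(\theta)\norm{z}^2\qquad(z=re^{i\theta}).
\]
Thus $\nu(T)=1$, and the unit vector $x\in E_k$ with $\theta=0$ satisfies $Q_T(x)=1-1/k$. Suppose that $S=T+V$, with $\norm{V}\le1/10$ and $\nu(S)=1$. It suffices to show that, for large $k$, we have $|Q_S(y)|<1$ for every unit vector $y$ with $\norm{y-x}\le1/10$. All implied constants below are absolute.

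Since $\nu(S)=1$, we have $Q_V\le0$ in the positive directions and $Q_V\ge0$ in the negative ones. On the Euclidean unit circle of $E_k$, the function $Q_V$ differs from the quadratic form $\la Vz,z\ra$ by $O(k^{-4})$. The negative directions are orthogonal, so the trace of this form is at least $-O(k^{-4})$. The positive directions make up two orthogonal pairs, so the value of the form at each of them is $O(k^{-4})$ in modulus. A quadratic form on the plane is determined by its values in three directions. Therefore
\begin{equation}\label{eq:diagonalblock}
|Q_V(z)|=O(k^{-4})\norm{z}^2\qquad(z\in E_k).
\end{equation}

Next, for real $s$,
\[
Q_S(z+su)=Q_S(z)+sB(z,u)+s^2Q_V(u),\qquad B(z,u)=\la Vz,Du\ra+\la Vu,Dz\ra.
\]
Let $z$ and $u$ be unit vectors, with $z$ in a positive direction. The left-hand side is at most $1+s^2$, while $Q_S(z)\ge1-O(k^{-4})$ by~\eqref{eq:diagonalblock}. Taking $s=\pm k^{-2}$ gives $|B(z,u)|=O(k^{-2})$. The positive directions span $E_k$, and $B$ is linear in $z$ up to an error $O(k^{-4})\norm{z}\norm{u}$. Hence
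\[
|B(z,u)|=O(k^{-2})\norm{z}\norm{u}\qquad\text{for all $z$ and $u$.}
\]

Finally, let $y=z+u$ be a unit vector with $\norm{y-x}\le1/10$. Then $|z-x|\le|x|/9$, so the argument of $z$ lies in $[-\pi/12,\pi/12]$. Consequently,
\[
|Q_S(y)|\le\Big(1-\frac1k\Big)\norm{z}^2+\frac1{10}\norm{u}^2+O(k^{-2})\le1-\frac1k+O(k^{-2}),
\]
which is less than $1$ for large $k$.
\end{proof}

\begin{rem}
Theorem~\ref{theo:main} has a nontrivial limit at $p=2$. Let $A$ be a real skew-symmetric $m\times m$ matrix, so that $r(A)$ is its Euclidean operator norm $\norm{A}_2$. Its numerical radius in $\ell_p^m$ equals
\[
|p-2|\,\max_{|x|=1}\Big|\sum_j(Ax)_j\,x_j\log|x_j|\Big|+o(|p-2|).
\]
Dividing the inequality of Corollary~\ref{cor:spectral} by $|p-2|$ shows that this maximum is at least $\frac\Lambda2\norm{A}_2$. In terms of the entropy $H(x)=-\sum_jx_j^2\log x_j^2$,
\[
\max_{|x|=1}\bigg|\frac{d}{ds}\Big|_{s=0}H(e^{sA}x)\bigg|\ge2\Lambda\,\norm{A}_2.
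\]
The rotation of a coordinate plane shows that this is sharp in every dimension $m\ge2$.
\end{rem}

\end{document}
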